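\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\An}{\mathbb A(n)}
\newcommand{\Tn}{\mathcal T_n}
\newcommand{\Cn}{\mathcal C_n}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Parabolas and extensions in tube categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baur--Marsh and Warkentin that the dimension of an extension group between indecomposable objects of a tube is the negative geometric intersection number of two arcs in an annulus. The arcs are drawn as parabolas whose leading coefficients have irrational ratio. This choice puts them in general position, a winding number shows that none of their crossings can be avoided, and their negative crossings index a basis of the extension group. The same proof covers the cluster tube and the linearly oriented quiver of type $A_\infty^\infty$.
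\end{abstract}


\maketitle

\section{Introduction}

Fix a field $k$ and an integer $n\geq 1$. The finite dimensional nilpotent representations over $k$ of a cyclically oriented quiver with $n$ vertices form the \emph{tube} $\Tn$ of rank $n$. Its indecomposable objects correspond to the \emph{admissible arcs} in an annulus with $n$ marked points on the outer boundary, that is, to the homotopy classes of arcs which advance at least two steps anticlockwise. Our purpose is to give a simpler proof of the main result of Baur and Marsh~\cite[Thm.\ 1.1]{bm}:

\begin{theorem}\label{t:main}
If the indecomposable objects $A,B$ of $\Tn$ correspond to the admissible arcs $\alpha,\beta$, then $\dim\Ext^1_{\Tn}(A,B)$ is the negative geometric intersection number $I^-(\alpha,\beta)$.
\end{theorem}

The cluster category construction of~\cite{bmrrt}, applied to $\Tn$, gives the \emph{cluster tube} $\Cn$, which is triangulated by~\cite{k}. The full form of the theorem~\cite[Thm.\ 3.8]{bm} also identifies $\dim\Ext^1_{\Cn}(A,B)$ with the unsigned intersection number, and there is a version in type $A_\infty^\infty$~\cite[Thm.\ 5.1]{bm}. We prove these statements too.

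As reported in~\cite{bm}, Theorem~\ref{t:main} was obtained independently by Warkentin~\cite[4.23]{w}, through string modules over quivers of type $\widetilde A$. A corresponding theorem for weighted projective lines of type $(p,q)$ is proved in~\cite{crz}. Extensions and crossings are related on general marked surfaces in~\cite{bz,cs} and for gentle algebras in~\cite{ops,c}, by means of the theory of string modules or string complexes. We do not use any of these results.

Section~2 fixes the notation for objects and arcs. Section~3 contains the whole proof, and Section~4 treats type $A_\infty^\infty$.

The closest earlier argument is that of~\cite[\S3]{bm}, and we keep its plan of bounding the intersection number from below using lifts and from above using explicit arcs. That argument first compares the minimisation problems in the annulus and in its universal cover. It then draws one arc as a broken line, fits a second broken line between the translates of the first, and rounds the corners. Finally it applies Auslander--Reiten duality and counts homomorphisms in two cases. Here the two arcs are, up to a common vertical scaling,
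\[
y=(x-a)(b-x)\qquad\text{and}\qquad y=\sqrt2\,(x-c)(d-x).
\]
Giving the larger coefficient to the longer arc keeps nested lifts apart, even if they share one or both end-points. The irrationality of $\sqrt2$ excludes triple points, and transversality and the number of crossings follow from the fact that a quadratic has at most two roots. The lower bound is a single winding number, so intersection numbers in the cover are not needed. The extension group is the cokernel of a map which shifts a basis, so neither duality nor a division into cases is needed to compute it.

Several of the ingredients are well known. Describing crossings by interlacing end-points is standard; see~\cite{hj}, \cite[\S2.1]{bbm} and~\cite[\S3]{hjr}. Taking the winding number of the difference of two paths is a classical way to show that they meet. Computing extensions of uniserial modules from a projective resolution is also classical; see~\cite[Thm.\ 5.5]{i} for a recent instance. The parabolas play the role usually given to geodesics~\cite[\S1.2]{fm}, or to straight segments when the arcs join the two boundary components~\cite[\S2]{gjrw}. Our contribution is the choice of representatives and the short proof which results from it.

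\section{The objects of a tube and their arcs}

\subsection{Tube categories}\label{ss:tubes}

Background on tubes can be found in~\cite[\S3]{ri} and~\cite[\S1.8]{ck}. We regard a representation of the cyclic quiver as a $\Z/n\Z$-graded vector space $V$ with a linear operator $\theta$ of degree $-1$. For $i\in\Z$, we write $V_i$ for the component of degree $i$ modulo $n$. Then $\Tn$ consists of the finite dimensional $V$ on which $\theta$ is nilpotent. It is closed under extensions, so $\Ext^1_{\Tn}$ may be computed in the category of all representations.

For $j\in\Z$, let $P_j$ be the representation with basis $(e_i)_{i\leq j}$, where $e_i$ has degree $i$ modulo $n$ and $\theta e_i=e_{i-1}$. Evaluation at $e_j$ identifies $\Hom(P_j,V)$ with $V_j$, so $P_j$ is projective. For integers $a,b$ with $b\geq a+2$, put
\[
M[a,b]=P_{b-1}/P_a .
\]
This has basis $e_{a+1},\dots,e_{b-1}$, listed from the socle to the top, in agreement with the notation of~\cite{bm}. The $M[a,b]$ are the indecomposable objects of $\Tn$, the pair $(a,b)$ being unique up to adding a multiple of $(n,n)$.

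The category $\Tn$ is hereditary, with AR-translate $\tau M[a,b]=M[a-1,b-1]$, and $\Cn$ is the orbit category $D^b(\Tn)/\tau^{-1}[1]$. We need these facts only for the statement about $\Cn$.

\subsection{Arcs and their crossings}\label{ss:arcs}

Let $\U=\R\times[0,1]$, viewed as a subset of $\mathbb C$ with its usual orientation and with the integers as marked points. The annulus is $\An=\U/n\Z$, with the induced orientation and marked points, and $\pi\colon\U\to\An$ is the projection. An \emph{arc} is a smooth oriented path which starts and ends at marked points and meets no marked point in between. Homotopies fix end-points.

Since $\U$ is convex, the projections of the arcs in $\U$ from $a$ to $b$ are all homotopic. Conversely, by homotopy lifting, every arc homotopic to one of them is such a projection. We denote this homotopy class by $\pi[a,b]$. If $b\geq a+2$, it is called \emph{admissible} and corresponds to $M[a,b]$.

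A \emph{crossing} of two arcs $\alpha',\beta'$ is a common point which is not an end-point. The arcs are in \emph{general position} if all their crossings are transverse and if, taken together, they pass at most twice through any point which is not an end-point. A crossing is \emph{positive} or \emph{negative} according to the sign of the determinant of the tangent vectors of $\alpha'$ and $\beta'$, in this order. For homotopy classes $\alpha,\beta$, the \emph{geometric intersection numbers}
\[
I^+(\alpha,\beta),\qquad I^-(\alpha,\beta),\qquad I(\alpha,\beta)
\]
are the least numbers of positive crossings, of negative crossings and of all crossings, respectively, among pairs of representatives in general position. The case $\alpha=\beta$ is allowed.

\section{Intersection numbers and extension groups}\label{s:proof}

Throughout this section, $\alpha=\pi[a,b]$ and $\beta=\pi[c,d]$ are admissible arcs, and $A=M[a,b]$ and $B=M[c,d]$. We record the translates of $[a,b]$ which interlace with $[c,d]$ in the two finite sets
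\begin{align*}
N^-&=\{m\in n\Z : c<a+m<d<b+m\},\\
N^+&=\{m\in n\Z : a+m<c<b+m<d\}.
\end{align*}
Interchanging $\alpha$ and $\beta$ reverses the sign of every crossing and replaces $N^\pm$ by $-N^\mp$.

We use the following textbook fact; see~\cite[Ch.\ 3, \S6]{gp}.

\begin{theorem}[Argument principle]\label{t:winding}
Let $F\colon[0,1]^2\to\mathbb C$ be a smooth map which has no zero on the boundary of the square and has non-zero Jacobian determinant at each zero. Then the winding number of $F$ about $0$ along the anticlockwise boundary is the sum of the signs of these determinants.
\end{theorem}

\begin{lemma}\label{l:lower}
Any representatives of $\alpha,\beta$ in general position have at least $|N^-|$ negative crossings and at least $|N^+|$ positive crossings.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider negative crossings. Lift the representatives to arcs $\gamma,\delta\colon[0,1]\to\U$, from $a$ to $b$ and from $c$ to $d$ respectively. Given $m\in N^-$, put
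\[
F(s,t)=\delta(t)-\gamma(s)-m .
\]
At the corners $(0,0),(1,0),(1,1),(0,1)$, the values of $F$ are
\[
c-a-m<0,\qquad c-b-m<0,\qquad d-b-m<0,\qquad d-a-m>0 .
\]
There is no zero elsewhere on the boundary, since arcs meet marked points only at their ends. The four sides, taken anticlockwise from $(0,0)$, are mapped into the closed lower, upper, lower and upper half-planes. Along them $F$ therefore makes $0$, $0$, $\frac12$ and $\frac12$ turns about $0$, so its winding number is $1$.

A zero of $F$ gives a crossing, and the Jacobian determinant there is $-\det(\dot\gamma(s),\dot\delta(t))$, which is non-zero by transversality. By Theorem~\ref{t:winding}, it is positive at some zero $(s,t)$, and this zero gives a negative crossing. By general position, a crossing determines its parameters $s,t$, and hence determines $m=\delta(t)-\gamma(s)$. So distinct elements of $N^-$ give distinct crossings.
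\end{proof}

Two parabolas attain both bounds at once; see Figure~\ref{f:parabolas}.

\begin{prop}\label{p:numbers}
We have $I^\pm(\alpha,\beta)=|N^\pm|$ and $I(\alpha,\beta)=|N^+|+|N^-|$.
\end{prop}

\begin{proof}
By symmetry we may assume that $b-a\leq d-c$. Put
\[
f(x)=\varepsilon\,(x-a)(b-x),\qquad g(x)=\sqrt2\,\varepsilon\,(x-c)(d-x),
\]
where $\varepsilon>0$ is small enough that $f,g<1$. Represent $\alpha$ and $\beta$ by the projections of the graphs of $f$ over $[a,b]$ and of $g$ over $[c,d]$, oriented from left to right.

For $y>0$, the first arc passes through $\pi(x,y)$ once for each $m\in n\Z$ with $f(x-m)=y$. There are at most two such $m$. If there are two, say $m$ and $m'$, then $(x-m)+(x-m')=a+b$, so $x$ is rational. The same holds for the second arc. At a crossing, however, $x$ is irrational, since otherwise the positive number $y/\varepsilon$ would lie in both $\mathbb Q$ and $\sqrt2\,\mathbb Q$. Hence the arcs together pass at most twice through $\pi(x,y)$.

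The crossings are the points $\pi(x,g(x))$ such that, for some $m\in n\Z$, the number $x$ is a root of
\[
h_m(x)=g(x)-f(x-m)\qquad\text{in}\qquad J_m=(a+m,b+m)\cap(c,d).
\]
The tangent vectors there are $(1,f'(x-m))$ and $(1,g'(x))$, with determinant $h_m'(x)$.

If $m\in N^-$, then $J_m=(a+m,d)$ and $h_m(a+m)>0>h_m(d)$. The quadratic $h_m$ thus has exactly one root in $J_m$, and $h_m'<0$ at that root. This gives one transverse negative crossing. If $m\in N^+$, then $J_m=(c,b+m)$ and $h_m(c)<0<h_m(b+m)$, which likewise gives one transverse positive crossing. For any other $m$ with $J_m\neq\emptyset$, one of the two intervals contains the other, so $c\leq a+m<b+m\leq d$. Then on $J_m$ we have
\[
f(x-m)\leq\varepsilon\,(x-c)(d-x)<g(x),
\]
and there is no root.

The two arcs are therefore in general position, with $|N^-|$ negative and $|N^+|$ positive crossings. By Lemma~\ref{l:lower}, these numbers and their sum are minimal.
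\end{proof}

\begin{figure}
\begin{tikzpicture}[x=0.7cm,y=0.1cm]
\draw (-1.8,0)--(12.8,0);
\foreach \j in {-1,...,12} {
  \fill (\j,0) circle (1pt);
  \node[below] at (\j,0) {\tiny $\j$};
}
\draw[thick,->] (0,0) parabola bend (4.5,28.64) (9,0);
\draw[->] (-1,0) parabola bend (1.5,6.25) (4,0);
\draw[->] (3,0) parabola bend (5.5,6.25) (8,0);
\draw[->] (7,0) parabola bend (9.5,6.25) (12,0);
\draw (0.42,5.08) circle (2pt);
\draw (8.56,5.36) circle (2pt);
\node[above left] at (0.42,5.08) {$+$};
\node[above right] at (8.56,5.8) {$-$};
\end{tikzpicture}
\caption{The graph of $g$ and three translates of the graph of $f$, for $n=4$, $[a,b]=[3,8]$ and $[c,d]=[0,9]$. Here $N^+=\{-4\}$ and $N^-=\{4\}$.}
\label{f:parabolas}
\end{figure}

The set $N^-$ also indexes a basis of the extension group. This yields the main result, of which Theorem~\ref{t:main} is part~(a).

\begin{theorem}\label{t:full}
With the notation above,
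\begin{enumerate}
\item[(a)] $\dim\Ext^1_{\Tn}(A,B)=I^-(\alpha,\beta)$;
\item[(b)] $\dim\Ext^1_{\Tn}(B,A)=I^+(\alpha,\beta)$;
\item[(c)] $\dim\Ext^1_{\Cn}(A,B)=I(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $V$ in $\Tn$, the projective resolution $0\to P_a\to P_{b-1}\to A\to0$ gives an exact sequence
\begin{equation}\label{e:sequence}
0\longrightarrow\Hom_{\Tn}(A,V)\longrightarrow V_{b-1}\xrightarrow{\ \theta^{b-a-1}\ }V_a\longrightarrow\Ext^1_{\Tn}(A,V)\longrightarrow0 .
\end{equation}
Take $V=B$. Then $V_a$ has a basis consisting of the $e_{a+m}$ with $m\in n\Z$ and $c<a+m<d$. The middle map sends $e_{b+m-1}$ to $e_{a+m}$, so its image is spanned by those basis vectors for which $b+m-1<d$. The remaining ones are indexed by $N^-$ and give a basis of the cokernel. Part~(a) now follows from Proposition~\ref{p:numbers}, and (b) is (a) with the arcs interchanged.

For (c), the definition of the orbit category and the heredity of $\Tn$ give
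\begin{align*}
\Ext^1_{\Cn}(A,B)&=\bigoplus_{i\in\Z}\Hom_{D^b(\Tn)}(A,\tau^{-i}B[i+1])\\
&=\Ext^1_{\Tn}(A,B)\oplus\Hom_{\Tn}(A,\tau B).
\end{align*}
Take $V=\tau B=M[c-1,d-1]$ in~\eqref{e:sequence}. Then $V_{b-1}$ has a basis consisting of the $e_{b+m-1}$ with $m\in n\Z$ and $c<b+m<d$. The middle map kills those with $a+m<c$ and sends the others to distinct basis vectors. Thus $\dim\Hom_{\Tn}(A,\tau B)=|N^+|$, and (c) also follows from Proposition~\ref{p:numbers}.
\end{proof}

\begin{remark}
If $b-a\leq d-c$, then $d<b+m$ implies $c<a+m$. In that case $|N^-|$ is the number of integers strictly between $a$ and $b$ which are congruent to $d$ modulo $n$, and similarly $|N^+|$ counts those congruent to $c$. These are the formulas of~\cite[Prop.\ 3.5]{bm}.
\end{remark}

\section{The quiver of type $A_\infty^\infty$}

Let $\mathcal T_\infty$ be the category of finite dimensional representations of the quiver with vertex set $\Z$ and arrows $i\to i-1$; see~\cite[III.1.1]{rv}. Its indecomposable objects $M[a,b]$, its AR-translate and its cluster category $\mathcal C_\infty$ are described as in Section~\ref{ss:tubes}, with $\Z$-gradings in place of $\Z/n\Z$-gradings. The object $M[a,b]$ corresponds to the class $[a,b]$ of arcs from $a$ to $b$ in $\U$. We recover~\cite[Thm.\ 5.1]{bm}:

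\begin{theorem}
Parts {\rm(a)--(c)} of Theorem~\ref{t:full} hold for $\mathcal T_\infty$ and $\mathcal C_\infty$, with $\alpha=[a,b]$, $\beta=[c,d]$ and intersection numbers taken in $\U$.
\end{theorem}

\begin{proof}
Section~\ref{s:proof} never uses that the group $n\Z$ is non-zero. Replace it by $\{0\}$ throughout, so that $\pi$ becomes the identity of $\U$ and the gradings are by $\Z$.
\end{proof}

\end{document}
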